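# The least invariant mass and the greatest propagation speed of light pulses of a given width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A paraxial Gaussian pulse of $N$ photons with waist $w$ is known to have the Lorentz-invariant mass $N\hbar/cw$. We show that this value is an exact and unimprovable lower bound for all forward-propagating pulses of root-mean-square radius $w$, whatever their shape, bandwidth, polarization, divergence or quantum state. Sharp versions are found for astigmatic pulses, for pulses with angular momentum and for pulses at rest. The greatest propagation speed at a given width is determined together with its first nonparaxial correction. Classical fields containing standing waves can be lighter. For them the condition $mcw>\frac12\sqrt{1+v/c}\,N\hbar$ is shown to be necessary and sufficient at every speed $v$. Consequences for time-of-flight measurements are discussed.

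## I. Introduction

A system with total energy $\varepsilon$ and momentum $\vec p$ has the invariant mass and velocity

$$m^2c^4=\varepsilon^2-c^2\vec p^{\,2},\qquad \vec v=c^2\vec p/\varepsilon .\tag{1.1}$$

The plane waves making up a localized light pulse travel in different directions, so that $m>0$ and $v<c$. The slowing down has been observed [1], and explicit pulses with a rest frame are known [2]. Fedorov and Vintskevich [3] evaluated Eq. (1.1) for a Gaussian pulse whose waist $w$ and length are much greater than the wavelength $\lambda$. Their result can be written as

$$m\approx\frac{N\hbar}{cw},\qquad 1-\frac vc\approx\frac{\eta^2}{2},\qquad \eta=\frac{\lambda}{2\pi w},\tag{1.2}$$

where $N$ is the number of photons. For a pulse much shorter than its diffraction length, this $w$ is the root-mean-square (rms) radius of the energy density at the focus.

Later work dealt with other families of pulses. These include paraxial Laguerre–Gaussian modes [4, 5], multiphoton states [6], and several nonparaxial structured pulses, which were treated numerically [7]. Recently Bliokh [8] gave a general account of the inequality $v<c$ and of the effective mass of localized wave packets, with paraxial formulas for $c-v$.

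These results leave open how light, and how fast, an *arbitrary* pulse of a given width can be. For narrow-band paraxial light, the usual uncertainty relation indicates that the Gaussian pulse is optimal. Outside this regime the closest results known to us are of three kinds.

- Ponomarenko and Agrawal [9] minimized the quality factor of broadband pulsed beams. They found that the best beams have a spot size proportional to $\omega^{-1/2}$.
- Alonso and coworkers [10] related the directional spread of monochromatic nonparaxial fields to a specially defined spatial spread.
- Bialynicki-Birula and Bialynicka-Birula [11] derived sharp relations between the three-dimensional second moment of the energy density and the spread of wave vectors. That spread can be large even for almost collinear photons, so it does not bound the mass.

Here the question is answered without the paraxial or the narrow-band approximation. Sections II and III give the description of a pulse and of its width. The bounds on the mass are derived in Section IV and those on the speed in Section V. Fields with standing waves are treated in Section VI, and measurements in Section VII. We put $\hbar=c=1$ except in the final formulas.

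## II. Multimode states of the field

A classical free field is described by the Riemann–Silberstein vector $\vec F=(\vec E+i\vec H)/\sqrt{8\pi}$ [12], and its energy density is $U=|\vec F|^2$. We assume that $\int(1+r^2)U\,d\vec r<\infty$. The unitary Fourier transform $\vec G(\vec k)$ of $\vec F$ is then square integrable together with its gradient. By Hardy's inequality,

$$\int\frac{|\vec G|^2}{k^2}\,d\vec k\le4\int|\nabla_k\vec G|^2d\vec k<\infty .\tag{2.1}$$

Let $\vec n=\vec k/k$. Maxwell's equations give

$$\vec G(\vec k)=\vec g_+(\vec k)+\vec g_-^{\,*}(-\vec k),\qquad i\vec n\times\vec g_\sigma=\sigma\vec g_\sigma,\qquad \vec g_\sigma\propto e^{-ikt},\tag{2.2}$$

where $\sigma=\pm1$ is the helicity. The two terms in $\vec G$ are orthogonal at each $\vec k$. The projectors on them have derivatives of order $1/k$, so by Eq. (2.1) each $\vec g_\sigma$ also has a square integrable gradient.

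The spectral energy density is $\sum_\sigma|\vec g_\sigma|^2$, and its integral is $\varepsilon$. Angular brackets will denote averages of functions of $\vec k$ over this distribution. Then

$$\vec v=\langle\vec n\rangle,\qquad m^2=\varepsilon^2\big\langle|\vec n-\vec v|^2\big\rangle,\qquad \Lambda\equiv\frac{\lambda}{2\pi}\equiv\Big\langle\frac1k\Big\rangle=\frac N\varepsilon .\tag{2.3}$$

The last formula defines the mean wavelength $\lambda$ for any spectrum. If $\vec F_\sigma$ is the inverse Fourier transform of $\vec g_\sigma$, the energy density is

$$U=|\vec F_+|^2+|\vec F_-|^2+2\,\mathrm{Re}\,A,\qquad A=\vec F_+\cdot\vec F_- .\tag{2.4}$$

In quantum theory $\vec g_\sigma$ becomes $\sqrt k\,\vec e_\sigma a_\sigma(\vec k)$, where $\vec e_\sigma$ is a unit polarization vector and $a_\sigma$ is the annihilation operator. As in Ref. [3], $\varepsilon$, $\vec p$ and $N$ are mean values, and $U$ is the mean of the normally ordered expression (2.4). We assume that $N$ is finite and that $A$ and the other two terms of Eq. (2.4) are integrable with the weight $1+r^2$.

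For each $\sigma$, the mean of $a_\sigma^\dagger(\vec k)a_\sigma(\vec k')$ is a positive kernel of finite trace. Its diagonalization gives a set of modes $\vec g_\nu$ of definite helicity. The spectral energy density is then $\sum_\nu|\vec g_\nu|^2$, and the first two terms of Eq. (2.4) equal $\sum_\nu|\vec F_\nu|^2$. A classical field is the special case of two modes.

We call a pulse **ordinary** if at least one of the following conditions holds:

- (a) all its wave vectors lie in one half-space bounded by a plane through $\vec k=0$;
- (b) all its photons have the same helicity;
- (c) its state is invariant under the phase shifts $a_\sigma\to e^{i\phi}a_\sigma$.

Condition (a) covers every forward-propagating pulse, however tightly focused. Condition (c) covers all states with a definite number of photons and all pulses with a uniformly random carrier phase.

For an ordinary pulse, $A$ does not contribute to the moments of $U$ up to the second order. In cases (b) and (c), $A$ vanishes identically. In case (a), the Fourier transform of $A$ is twice continuously differentiable and vanishes in the opposite open half-space. It therefore vanishes at the origin together with its first and second derivatives.

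## III. The width of a light pulse

Let us fix any instant of time, place the origin at the centre of energy, and direct the $z$-axis along $\vec p$. If $\vec p=0$, the axis is arbitrary. The widths are defined by

$$\Delta x^2=\frac1\varepsilon\int x^2U\,d\vec r,\qquad \Delta y^2=\frac1\varepsilon\int y^2U\,d\vec r,\qquad w^2=\Delta x^2+\Delta y^2 ,\tag{3.1}$$

and $\eta=\Lambda/w$. In Sections III–V the pulse is ordinary. With $\partial_x=\partial/\partial k_x$, Parseval's theorem then gives

$$\varepsilon\,\Delta x^2=\sum_\nu\int|\partial_x\vec g_\nu|^2d\vec k .\tag{3.2}$$

Consider one mode $\vec g$, proportional to its polarization vector $\vec e$. We expand $\partial_x\vec g$ in the orthonormal basis $\vec e,\vec e^{\,*},\vec n$.

- The part along $\vec e^{\,*}$ vanishes, because $\vec e\cdot\vec e=0$.
- The component along $\vec n$ is $-\vec g\cdot\partial_x\vec n=-g_x/k$, and $|e_x|^2=(1-n_x^2)/2$.
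- The part along $\vec e$, denoted by $D_x\vec g$, satisfies $2\,\mathrm{Re}\,(\vec g^{\,*}\cdot D_x\vec g)=\partial_x|\vec g|^2$.

We now complete the square, as in the standard proofs of Hardy-type inequalities. For a real function $X(\vec k)$, integration by parts gives

$$\int|\partial_x\vec g|^2d\vec k=\int|(D_x+X)\vec g|^2d\vec k+\int\Big[\partial_xX-X^2+\frac{1-n_x^2}{2k^2}\Big]|\vec g|^2d\vec k .\tag{3.3}$$

We use this identity for functions $X$ that are smooth at $k\neq0$, with $X^2+|\partial_xX|\le{\rm const}\,(1+k^{-2})$. It is immediate for smooth modes with compact support away from $k=0$. Such modes are dense, and by Eq. (2.1) the identity extends to all modes.

The choice that suits our problem is $X=n_x(\chi-1/2k)$, where $\chi(\vec k)$ is still free. Using $\partial_xn_x=(1-n_x^2)/k$ and $\partial_x(n_x/k)=(1-2n_x^2)/k^2$, and dropping the first integral on the right, we obtain

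$$\Delta x^2\ge\Big\langle\frac\chi k+n_x\partial_x\chi-n_x^2\chi^2+\frac{n_x^2}{4k^2}\Big\rangle .\tag{3.4}$$

Adding the same inequality for $y$, with $n_\perp=k_\perp/k$, gives

$$w^2\ge\langle Q\rangle,\qquad Q=\frac1k\Big(2\chi+k_\perp\frac{\partial\chi}{\partial k_\perp}\Big)-n_\perp^2\chi^2+\frac{n_\perp^2}{4k^2}.\tag{3.5}$$

We also need a version resolved in angular momentum. Let $\vartheta,\varphi$ be the spherical angles of $\vec k$, and write

$$\vec g=\sum_j g_j(k_\perp,k_z)\,e^{ij\varphi}\,\frac{\vec e_\vartheta+i\sigma\vec e_\varphi}{\sqrt2}.\tag{3.6}$$

The $j$-th term describes photons with total angular momentum $j$ about the $z$-axis. From $\partial_\varphi\vec e_\vartheta=n_z\vec e_\varphi$ and $\partial_\varphi\vec e_\varphi=-n_\perp\vec n-n_z\vec e_\vartheta$, the azimuthal part of $D$ multiplies this term by $i(j-\sigma n_z)/k_\perp$. Hence, with a prime denoting $\partial/\partial k_\perp$,

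$$\int|\nabla_\perp\vec g|^2d\vec k=\sum_j\int\big(|g_j'|^2+V_j|g_j|^2\big)d\vec k,\qquad V_j=\frac{(j-\sigma n_z)^2}{k_\perp^2}+\frac{1+n_z^2}{2k^2}.\tag{3.7}$$

At fixed $j$ and $k_z\ne0$, the inequality $|g_j'+Xg_j|^2\ge0$ gives

$$\int\big(|g_j'|^2+V_j|g_j|^2\big)k_\perp dk_\perp\ge\int Q_j|g_j|^2k_\perp dk_\perp,\qquad Q_j=\frac{(k_\perp X)'}{k_\perp}-X^2+V_j .\tag{3.8}$$

A term proportional to $1/k_\perp$ will be included in $X$ only when $k_\perp^2V_j$ has a positive lower bound. In that case $\int|g_j|^2dk_\perp/k_\perp$ is finite, so the axis gives no boundary term. For $X=n_\perp(\chi-1/2k)$ one has $Q_j=Q+(j-\sigma n_z)^2/k_\perp^2$.

## IV. The least mass of a light pulse

Let $\chi$ be a constant length $L$. The last term of Eq. (3.4) has a strictly positive average, so that $\Delta x^2>L\Lambda-L^2\langle n_x^2\rangle$. The choice $L=\Lambda/2\langle n_x^2\rangle$, and the same argument for $y$, give

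$$\Delta x^2\langle n_x^2\rangle>\frac{\Lambda^2}4,\qquad \Delta y^2\langle n_y^2\rangle>\frac{\Lambda^2}4 .\tag{4.1}$$

By Eq. (2.3), $m^2\ge\varepsilon^2\langle n_x^2+n_y^2\rangle$ and $\varepsilon\Lambda=N$. This yields the main result: *at every instant, every ordinary pulse obeys*

$$\boxed{\;m>\frac{N\hbar}{2c}\sqrt{\frac1{\Delta x^2}+\frac1{\Delta y^2}}\;\ge\;\frac{N\hbar}{cw}\;}\tag{4.2}$$

To see that the constant cannot be increased, take the pulse

$$\vec g=h(k_z)\exp\Big(-\frac{L_xk_x^2+L_yk_y^2}{2k_z}\Big)\,\vec e,\qquad \vec e=e^{i\varphi}\frac{\vec e_\vartheta+i\vec e_\varphi}{\sqrt2}.\tag{4.3}$$

Here $h$ is any smooth real function with compact support in $k_z>0$. The spot size scales with frequency as in Ref. [9]. By symmetry, the centre of energy lies on the $z$-axis and the momentum is directed along it. The vector $\vec e$ is smooth for $k_z>0$, and $|\nabla_\perp\vec e\,|^2=V_1\le2/k^2$.

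Let $L_x,L_y\to\infty$ at a fixed ratio. Gaussian integration at each $k_z$ gives

$$\Delta x^2=\frac{L_x\Lambda}2+O(1),\qquad \langle n_x^2\rangle=\frac{\Lambda}{2L_x}+O(L_x^{-2}),\tag{4.4}$$

and similarly for $y$. Also, $\langle(n_z-v)^2\rangle\le\langle n_\perp^4\rangle=O(L_x^{-2})$. The ratio of the two sides of the first inequality (4.2) therefore tends to one, for any spectral shape $h$ and any aspect ratio. For $L_x=L_y$ the second inequality is an equality. Thus the approximate mass (1.2) is the exact infimum over all ordinary pulses.

Angular momentum raises the bound. For $|j|\ge2$, put $l=|j|-1$ and take $\chi=L-lk/k_\perp^2$ in Eq. (3.8). Then

$$Q_j=\frac{2L|j|}{k}-L^2n_\perp^2+\frac{n_\perp^2}{4k^2}+\frac{(j-\sigma n_z)^2-l^2-l\,n_\perp^2}{k_\perp^2}.\tag{4.5}$$

The last term is nonnegative, because $|j-\sigma n_z|\ge l+1-|n_z|\ge l+n_\perp^2/2$. For $|j|\le1$ we keep $\chi=L$.

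Let $N_j$ be the mean number of photons with angular momentum $j$. Summation over all components gives

$$\varepsilon w^2>2L\sum_j\max(1,|j|)N_j-L^2\varepsilon\langle n_\perp^2\rangle .$$

Optimizing $L$ and using $m^2\ge\varepsilon^2\langle n_\perp^2\rangle$, we find

$$mcw>\hbar\sum_j\max(1,|j|)\,N_j\;\ge\;\max\big(N\hbar,\,|J_z|\big),\tag{4.6}$$

where $J_z=\hbar\sum_jjN_j$. The consequence $mcw>|J_z|$, taken alone, is an rms form of Møller's bound on the size of a spinning system [13].

The bound (4.6) is also sharp. For $j\ne0$ take

$$\sigma=\mathrm{sgn}\,j,\qquad g_j=h_j(k_z)\,k_\perp^{l}\,e^{-Lk_\perp^2/2k_z},\qquad l=|j|-1 .$$

The difference $V_j-l^2/k_\perp^2$ is bounded on the support of $g_j$. As $L\to\infty$ at fixed $N_j$, this component therefore contributes, to leading order, $L|j|N_j$ to $\varepsilon w^2$ and $|j|N_j/L$ to $\varepsilon\langle n_\perp^2\rangle$. The variance of $n_z$ is again $O(L^{-2})$.

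For a finite sum of such components, with disjoint supports of the $h_j$, we get $mw\to\sum_j|j|N_j$. Any ratio $J_z/N$ is obtained either from $j=\pm1$ or from values of $j$ of one sign. Hence $\max(N\hbar,|J_z|)$ is the exact infimum of $mcw$ for all $N$ and $J_z$.

## V. The speed limit and the rest frame

Since $v^2=1-m^2/\varepsilon^2$, Eq. (4.2) gives the speed limit

$$v<c\sqrt{1-\eta^2}.\tag{5.1}$$

It is sharp at order $\eta^2$. To reach the next order, introduce

$$\xi=1-n_z\in[0,2],\qquad u=\frac1{kL},\qquad \chi=L\Big(1+\frac{\xi+u}4\Big).\tag{5.2}$$

We have $n_\perp^2=\xi(2-\xi)$, $k_\perp\xi'=n_\perp^2(1-\xi)$ and $k_\perp u'=-n_\perp^2u$. Substitution into Eq. (3.5) gives

$$\frac Q{L^2}=2u-2\xi+\frac{u^2}2-\frac{u^2\xi(2-\xi)}{16}-\frac{u\xi^2}2+\frac{3(1+u)\xi^3}8+\frac{\xi^4}{16}.\tag{5.3}$$

This can be rearranged as

$$\frac Q{L^2}=2u-2\xi+\frac{u^2}{2+u}+\frac{u\,[(2+u)\xi-2u]^2}{8(2+u)}+\frac{\xi R}{16},\tag{5.4}$$

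where

$$R=(6-\xi)u^2-6\xi(2-\xi)u+\xi^2(6+\xi).$$

As a quadratic in $u$, $R$ has a positive leading coefficient and the discriminant $8\xi^3(5\xi-18)\le0$. The last two terms of Eq. (5.4) are therefore nonnegative, and their sum is positive almost everywhere.

Now choose $L=w^2/\Lambda$, so that $\langle u\rangle=w^2/L^2=\eta^2$, and note that $\langle\xi\rangle=1-v$. The function $u^2/(2+u)$ is convex, so Jensen's inequality turns Eq. (3.5) into

$$\eta^2>2\eta^2-2(1-v)+\frac{\eta^4}{2+\eta^2}.$$

Thus *every ordinary pulse obeys*

$$\boxed{\;1-\frac vc>\frac{\eta^2}2+\frac{\eta^4}{4+2\eta^2}\;}\tag{5.5}$$

To test this bound, take the pulse (4.3) with $L_x=L_y=L$, and let the support of $h$ shrink to a point $k_0$. In this limit $\tan^2\vartheta$ is distributed exponentially with the mean $s=1/k_0L$. Since $n_z=(1+\tan^2\vartheta)^{-1/2}$, $1/k=n_z/k_0$ and $k_0^2V_1=1+O(\tan^2\vartheta)$, we find

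$$v=1-\frac s2+\frac{3s^2}4+O(s^3),\qquad \Lambda=\frac v{k_0},\qquad k_0^2w^2=\frac1s+1+O(s).\tag{5.6}$$

Hence $\eta^2=s-2s^2+O(s^3)$ and $1-v=\eta^2/2+\eta^4/4+O(\eta^6)$, which matches Eq. (5.5). The supremum of the speeds of all ordinary pulses with given $\lambda$ and $w$ is therefore

$$\frac{v_{\rm sup}}c=1-\frac{\lambda^2}{8\pi^2w^2}-\frac{\lambda^4}{64\pi^4w^4}+O\Big(\frac{\lambda^6}{w^6}\Big).\tag{5.7}$$

Note that the term $+1$ in $k_0^2w^2$ comes from the variation of the polarization vector. If it is dropped, as in the scalar approximation, the same pulse gives $1-v=\eta^2/2-\eta^4/4+O(\eta^6)$ and violates Eq. (4.2). The vector structure of the field is thus essential for the bounds to be exact.

At the opposite extreme are the narrowest pulses and the pulses at rest. We show that $X$ in Eq. (3.8) can always be chosen so that, for a given $L>0$,

$$Q_j>(1+\sqrt2)\frac Lk-L^2 .\tag{5.8}$$

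Put $\mu=|n_z|$. Unless $|j|=1$ and $j\sigma k_z>0$, we have $|j-\sigma n_z|\ge\mu$, and hence

$$k_\perp^2V_j\ge\mu^2+\frac{1-\mu^4}{2}\ge\frac12 .$$

Then $X=L-1/(\sqrt2\,k_\perp)$ gives $Q_j\ge(1+\sqrt2)L/k_\perp-L^2$, which implies Eq. (5.8).

In the remaining case we use the function

$$Y=\frac{k_\perp}{k+|k_z|},\qquad \frac{(k_\perp Y)'}{k_\perp}=\frac1k,\qquad Y^2=\frac{1-\mu}{1+\mu}.\tag{5.9}$$

Here $k^2V_j=B\equiv Y^2+(1+\mu^2)/2$. The choice $X=2LY/3$ gives

$$Q_j+L^2=\frac{2L}{3k}+L^2\Big(1-\frac{4Y^2}9\Big)+\frac B{k^2}\ge\frac Lk\bigg[\frac23+2\sqrt{B\Big(1-\frac{4Y^2}9\Big)}\,\bigg].\tag{5.10}$$

Direct multiplication shows that

$$B\Big(1-\frac{4Y^2}9\Big)-\frac79=\frac{1+6\mu-22\mu^2+18\mu^3+13\mu^4}{18(1+\mu)^2}.$$

The numerator is nonnegative, since $6\mu+18\mu^3\ge20\mu^2$ and $1+13\mu^4\ge7\mu^2$. The square bracket in Eq. (5.10) is therefore at least $(2+2\sqrt7)/3>1+\sqrt2$, and Eq. (5.8) is proved.

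Averaging Eq. (5.8) and taking $L=w$, we obtain a diffraction limit for all ordinary pulses. For a pulse at rest, where $\varepsilon=mc^2$, it is a bound on the mass:

$$w>\frac{1+\sqrt2}{4\pi}\,\lambda,\qquad\qquad m\big|_{v=0}>\frac{1+\sqrt2}2\,\frac{N\hbar}{cw}.\tag{5.11}$$

Both constants are the best possible. Take one helicity, $j=0$ and $g_0=h(k_z)f(k_\perp)$, with $h$ even so that $v=0$. Let $f$ be smooth with compact support in $k_\perp>0$. When the support of $h$ shrinks to $k_z=0$, we have $V_0\to1/2k_\perp^2$ and $k\to k_\perp$ uniformly on the support of $f$. Now let $f$ run through smooth truncations of $k_\perp^{1/\sqrt2}e^{-Lk_\perp}$. In the limit $w=L$ and $\Lambda=2L/(1+\sqrt2)$, which gives equality in Eq. (5.11).

## VI. Fields with standing waves

If a field is not ordinary, its counterpropagating waves can change the width through the term $A$ in Eq. (2.4). Let us therefore consider an arbitrary classical field. For it $\varepsilon w^2=\int|\nabla_\perp\vec G|^2d\vec k$, and even functions of $\vec k$ can be averaged with the weight $|\vec G|^2/\varepsilon$.

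Put $\vec Y=\vec k_\perp/(k+|k_z|)$. We apply the inequality $\int|(\nabla_\perp+L\vec Y)G_i|^2d\vec k\ge0$ to each Cartesian component $G_i$. By Eq. (5.9),

$$w^2\ge L\Lambda-L^2\langle Y^2\rangle>L\Lambda-L^2(1-v),\tag{6.1}$$

because $Y^2<1-|n_z|$ almost everywhere and $v\le\langle|n_z|\rangle$. The choice $L=\Lambda/2(1-v)$ shows that *every classical field obeys*

$$\boxed{\;1-\frac vc>\frac{\eta^2}4,\qquad\text{or equivalently}\qquad m>\frac12\sqrt{1+\frac vc}\;\frac{N\hbar}{cw}\;}\tag{6.2}$$

This bound is sharp at every speed. Consider first the cylindrical standing wave

$$\vec G_1=h(k_z)f(k_\perp)\,\vec e_\vartheta ,\tag{6.3}$$

where $f$ is smooth with compact support in $k_\perp>0$. The two terms of Eq. (2.2) have equal moduli, so the momentum is zero.

Let the support of $h$ shrink to $k_z=0$. Then $|\nabla_\perp\vec e_\vartheta|^2=n_z^2(k^{-2}+k_\perp^{-2})$ tends to zero uniformly on the support of $f$. Next let $f$ tend to $e^{-Lk_\perp}$, the ground state of the two-dimensional hydrogen atom, in the Sobolev space $H^1(\mathbb R^2)$. This is possible because functions vanishing near a point are dense in that space. The integral defining $\Lambda$ converges too, by the Coulomb inequality $\int|f|^2k_\perp^{-1}d\vec k_\perp\le2\|f\|\,\|\nabla f\|$. In the limit $w=L$ and $\Lambda=2L$. Hence the ratio

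$$\frac{4(1-v)}{\eta^2}=\frac{4\,(\varepsilon w^2)(\varepsilon-p_z)}{N^2}\tag{6.4}$$

can be brought arbitrarily close to one at $v=0$.

Now fix such a field. Add to it the pulse (4.3) with a fixed $L_x=L_y$, with $h$ supported in $[k_0,2k_0]$, and with energy $\varepsilon_2$. For large $k_0$ the two supports in $\vec k$-space are disjoint, so $\varepsilon w^2$, $\varepsilon-p_z$ and $N$ are additive. The contribution of the added pulse to each of them is $O(\varepsilon_2/k_0)$.

We choose $\varepsilon_2$ so that the total field has a prescribed speed $v<1$. This energy stays bounded as $k_0\to\infty$, so the ratio (6.4) tends to its previous value. The bound (6.2) is thus approached at each $v$.

Finally, free propagation conserves $m$, $N$ and $v$. Meanwhile $w$ changes continuously and grows without limit, since $w\ge|t|\langle n_\perp^2\rangle^{1/2}-{\rm const}$ by Eq. (2.2). All larger values of $mw/N$ are therefore attained. The separate values of $N$ and $w$ can be adjusted by rescaling the amplitude and the lengths. Consequently, *a classical field with prescribed positive $m$, $N$, $w$ and speed $0\le v<c$ exists if and only if Eq. (6.2) holds.* In particular, the restriction to ordinary pulses in Eq. (4.2) cannot be removed.

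## VII. Measurements

Experiments such as that of Ref. [1] record arrival times, and a beam radius is usually measured in a fixed plane. For a pulse longer than its diffraction length, this radius can be much smaller than the instantaneous width (3.1). It is therefore useful to have bounds in terms of these quantities.

Consider a classical pulse whose amplitudes are smooth and have compact support, away from $k=0$, in a cone $\vartheta\le\vartheta_0<\pi/2$. Let $w_p$ be the rms radius of the time-integrated energy density $\int U\,dt$ in any plane $z={\rm const}$. The term $A$ contains frequencies of one sign only and drops out of this integral.

In the variables $(\vec k_\perp,k)$ the Fourier amplitudes in the plane are $\vec b_\sigma=\vec g_\sigma|_{t=0}\,e^{ik_zz}/n_z$. Parseval's theorem gives

$$\int U\,dt\,d\vec r_\perp=\varepsilon T,\qquad T=\langle1/n_z\rangle .\tag{7.1}$$

The mean arrival time is $\bar t(z)=\varepsilon^{-1}\int t\,S_z\,dt\,d\vec r_\perp$, where $\vec S$ is the Poynting vector. The continuity equation for the energy and an integration by parts in $t$ give $d\bar t/dz=T$.

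We now expand $\int|(\nabla_\perp+L\vec k_\perp/k)\vec b_\sigma|^2d\vec k_\perp dk\ge0$, with the gradient taken at fixed $k$, and optimize $L$. The result is

$$w_p^2\,T\,\langle n_\perp^2/n_z\rangle\ge\langle1/(kn_z)\rangle^2>\Lambda^2 .\tag{7.2}$$

By Jensen's inequality, $\langle n_\perp^2/n_z\rangle=T-v\le T-1/T$. Also, $T\langle n_\perp^2/n_z\rangle\le(1-v^2)/\cos^2\vartheta_0$. These two estimates give, for pulses of any duration,

$$c\,\frac{d\bar t}{dz}>\sqrt{1+\Big(\frac{\lambda}{2\pi w_p}\Big)^2},\qquad m>\frac{N\hbar}{cw_p}\cos\vartheta_0 .\tag{7.3}$$

For example, let a pulse with $\lambda=1\ \mu$m have the radius $w_p=100\ \mu$m in some plane. Its mean arrival time then lags behind that of a plane wave by more than $4.2$ fs per metre of free propagation. No shaping in space, time or polarization can bring the delay below this value, provided the detector collects the whole pulse.

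## VIII. Conclusion

The mass $N\hbar/cw$, found in Ref. [3] as an approximation for Gaussian pulses, is the exact infimum for all forward-propagating light, classical or quantum. The same bound holds for all states of definite helicity or definite photon number. Astigmatism and angular momentum raise it according to Eqs. (4.2) and (4.6), and for pulses at rest it is raised by the factor $(1+\sqrt2)/2$. All these constants are sharp, and the greatest propagation speed is determined through the order $(\lambda/w)^4$.

For unrestricted classical fields, Eq. (6.2) describes the possible values of the mass, speed, photon number and width completely. For ordinary pulses, the best constant has been found at rest and for $v\to c$. Its exact value at intermediate speeds remains open.
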